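\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\rad}{\mathfrak r}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\scn}{\mathrm{sc}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}\ }
\newenvironment{claim}[1]{\head{#1}\itshape}{\par\medskip}
\newcommand{\pf}{\par\noindent\textit{Proof:}\ }
\newcommand{\done}{\hfill$\square$\par}

\title{Surjectivity Criteria for $p$-adic Representations\\ via the Highest Root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{ABSTRACT.}
Let $G$ be a semisimple group scheme over the Witt ring $W(k)$ of a finite field $k$. We give a short proof of Vasiu's criteria for a closed subgroup of $G(W(k))$ that maps onto $G(k)$ to be the whole group. It uses only the grading of the Lie algebra by the highest root and the reduced Killing form. For $k=\F_2$ the published statement is false for $SL_4$, $\Spin_7$ and $\Spin_8$. We correct it by adding a condition that is also necessary.

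\section*{\S1. Introduction}

Let $k$ be a finite field with $q$ elements and of characteristic $p$. Let $W:=W(k)$ and $W_s:=W/p^sW$. Let $G$ be a semisimple group scheme over $W$, let $G^{\ad}$ be its adjoint group, and let $c(G)$ be the degree of its simply connected cover $G^{\scn}\to G$. Given a continuous Galois representation with values in $G(W)$, one would like to read off its surjectivity from its reduction mod $p$. Serre showed that this is possible for $SL_2$ over $\Z_p$ if $p\ge5$ (see [10, IV.3.4]). The general criterion is the main theorem of Vasiu's paper [12]. Our goal is a simple proof of that theorem.

\head{1.1. Adjoint representations.}
We identify $\g:=\Lie(G_k)$ with the kernel of $G(W_2)\to G(k)$. By a \emph{submodule} of $\g$ we mean an additive subgroup stable under $G(k)$; it need not be a $k$-subspace. Suppose that $p\nmid c(G)$ and that $H$ is a normal, semisimple subgroup of $G_k$ with absolutely simple adjoint. Then $\Lie(H)=\Lie(H^{\scn})$ carries the reduced Killing form, recalled in 2.3. We write $\rad_H$ for its radical.

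\head{1.2. The problem.}
Let $K$ be a closed subgroup of $G(W)$ and let $K_2$ be its image in $G(W_2)$. If $K$ maps onto $G(k)$, then $K_2\cap\g$ is a submodule. The main task is to show that it is all of $\g$.

\begin{claim}{1.3. Main Theorem.}
Let $G$ be semisimple with $p\nmid c(G)$, and let $K$ map onto $G(k)$. Then $K=G(W)$ in each of the following five cases.

\textbf{a)} $q\ge5$.

\textbf{b)} $q=3$, and $\Lie(H)\cap K_2\ne0$ whenever $H$ is a normal subgroup of $G_k$ isomorphic to $SL_2$ or $PGL_2$.

\textbf{c)} $q=4$, and $PGL_2$ is not a simple factor of $G^{\ad}_k$.

\textbf{d)} $q=2$, and
\begin{itemize}
\item[\rm(i)] none of $PGL_2$, $\Res_{\F_4/\F_2}PGL_2$, $SU_4^{\ad}$ is a simple factor of $G^{\ad}_k$;
\item[\rm(ii)] $\Lie(H)\cap K_2\ne0$ whenever $H$ is a normal subgroup of $G_k$ with $H^{\ad}$ isomorphic to $PGL_3$, to $SU_3^{\ad}$, or to the split group of type $G_2$;
\item[\rm(iii)] $\Lie(H)\cap K_2\not\subset\rad_H$ whenever $H$ is a normal subgroup of $G_k$ with $H^{\ad}$ split of type $A_3$, $B_3$ or $D_4$.
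\end{itemize}

\textbf{e)} $p=2$ and $K_2=G(W_2)$.
\end{claim}

This is [12, 1.3], except that d)(iii) is absent there. \emph{Without it the statement is false}: we give counterexamples of all three types in 4.4. Condition (iii) is empty unless one of these three factors occurs, and it holds whenever $K=G(W)$. So 1.3 covers every pair $(G,K)$ for which the assertion made in [12, 1.3] is true.

Split groups were studied earlier by Weigel [13], a paper we know only through the accounts in [4] and [8]. The groups $SL_n$ and $Sp_{2n}$ over $\Z_p$ are settled in [4, Theorem 2.5], using among other things Weigel's results and computer calculations. The exception $SL_4$ over $\Z_2$ already appears there. Another proof for $Sp_{2n}$ over $\Z_p$, which uses a computer for $p\le3$, is in [8]. The finite subgroups of $\Spin_7$ and $\Spin_8$ used in 4.4 are classical (cf.\ [5]), so we claim no novelty for the examples. Apart from [12], we know of no treatment of the general case.

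\head{1.4. On the proof of 1.3.}
The proof in [12] has two parts. The first determines submodules of $\g$, using the theory of Curtis and Steinberg, the classification of the ideals of $\g$, and the results of Hiss [7]. The second studies sections of $G(W_2)\to G(k)$, by passing to a list of subgroups of small rank and computing with matrices in each of them. We use none of these results, and we treat split and non-split groups together.

Let $G$ be simply connected with absolutely simple adjoint, and let $u(t)$ be the root group of the highest root. In \S3 we show directly that every proper submodule lies in the radical $\rad$ of the reduced Killing form, except for $SL_2$ over $\F_2$. So a proper $K_2$ yields a crossed homomorphism $\xi:G(W)\to\g/\rad$. The relation $u(t)^p=u(pt)$ gives one equation for two coordinates of $\xi(u(t))$. For $p\ge5$ it reads $t=0$. For $p\le3$ it contradicts two formal properties of crossed homomorphisms, unless $G$ is one of the small groups named in 1.3 (see 4.2).

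Taking $p$-th powers of lifts of unipotent elements is Serre's idea [10]. Relations among such lifts were used for small $p$ by Sah [9] and in [12, 4.4]. The existence of a largest proper submodule is known (see [7] and [12, 3.10--3.12]). The short reductions in 4.1 and 4.3 follow ideas of [10] and [12, 4.7]. Our contribution consists of the proofs in \S3 and 4.2.

\section*{\S2. Preliminaries}

In 2.1 we fix conventions. In 2.2 and 2.3 we recall the grading by the highest root and the reduced Killing form. All of this is standard structure theory; see [2] and [3] for group schemes, [11] for Chevalley's formulas, and [1, planches I--IX] for root systems.

\head{2.1. Notations and conventions.}
The group $G(W)$ acts on $\g$ and on $\bar\g:=\g\otimes_k\bar k$ through $G(k)$, and we write $gv$ for this action. Elements of $W$ that occur as scalars in $\bar\g$ or $\bar k$ are read mod $p$.

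As $G$ is smooth, $G(W)\to G(W_s)$ is onto for $s\ge1$. Let $\Gamma_s$ be its kernel. We have $\Gamma_s/\Gamma_{s+1}=\g$ as $G(k)$-modules, and the commutators of $\Gamma_s$ with $\Gamma_{s'}$ lie in $\Gamma_{s+s'}$.

A simply connected $G$ is a product
\begin{equation}\label{prod}
G=\prod_i\Res_{W(k_i)/W}G_i,
\end{equation}
where $k_i/k$ is finite and $G_i$ is simply connected over $W(k_i)$ with absolutely simple adjoint. The factors correspond to the Frobenius orbits of connected components of the Dynkin diagram. We have $G(W)=\prod_iG_i(W(k_i))$ and $\g=\bigoplus_i\g^i$, where $\g^i:=\Lie((G_i)_{k_i})$.

\head{2.2. The highest root.}
From here to the end of \S3, $G$ is simply connected and $G^{\ad}$ is absolutely simple. By Lang's theorem and smoothness, $G$ has a Borel subgroup containing a maximal torus $T$, and $T$ splits over $W(l)$ for a finite extension $l/k$. Frobenius acts on the root system by an automorphism $\sigma$ that permutes the simple roots $\alpha_1,\dots,\alpha_n$. It is trivial if and only if $G$ is split.

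Over $W(l)$ we fix a Chevalley system $(e_\alpha)$, with $h_\alpha=[e_\alpha,e_{-\alpha}]$ and root groups $x_\alpha$. The $h_\alpha$ span the Lie algebra of $T$, because $G$ is simply connected. If there is only one root length, all roots are called long. We say that $G$ is \emph{symplectic} if it has type $C_n$ with $n\ge1$; this includes $A_1$ and $B_2$.

The highest root $\theta$ is fixed by $\sigma$. So the root groups of $\pm\theta$ are defined over $W$, and they come from a homomorphism $SL_2\to G$ that extends the coroot $\theta^\vee$. Let $u(t)$ and $\nu$ be the images in $G(W)$ of $\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Let $e,h,f\in\g$ be the images of the standard basis of $\mathfrak{sl}_2$. Then $h=h_\theta$, $\nu e=-f$, and
\begin{equation}\label{sl2}
u(t)e=e,\qquad u(t)h=h-2te,\qquad u(t)f=f+th-t^2e.
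\end{equation}

We call $\langle\alpha,\theta^\vee\rangle$ the \emph{degree} of a root $\alpha$. It lies in $\{0,\pm1\}$ unless $\alpha=\pm\theta$. So $\theta^\vee$ defines a grading
\[
\g=\g_{-2}\oplus\g_{-1}\oplus\g_0\oplus\g_1\oplus\g_2,\qquad \g_{-2}=kf,\quad\g_2=ke.
\]
We have $\nu\g_i=\g_{-i}$ and $(u(t)-1)\g_i\subset\g_{\ge i+2}$.

Let $N$ be the unipotent subgroup of $G$ whose roots are those of positive degree. Over $W(l)$ its points are uniquely of the form $\prod_{\deg\beta=1}x_\beta(a_\beta)\cdot u(t)$, for a fixed order of the factors. By the commutator formula $u(\mathbb G_a)$ is central in $N$, and sending such a point to $\sum a_\beta e_\beta$ identifies $N/u(\mathbb G_a)$ with the degree $1$ part of the Lie algebra. This identification does not depend on the choices, so it is defined over $W$. As $H^1(W,\mathbb G_a)=0$, the resulting map $N(W)\to\g_1$ is onto. For $a\in\g_1$ we choose a preimage $g_a\in N(W)$. Chevalley's formulas give, for $a,b\in\g_1$,
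\begin{gather}
(g_a-1)v\equiv[a,v]\pmod{\g_{\ge i+2}}\qquad(v\in\g_{\ge i}),\label{act}\\
g_ag_bg_a^{-1}g_b^{-1}=u(t)\quad\text{with}\quad te=[a,b].\label{comm}
\end{gather}

If $G$ is not symplectic, then there is a long root $\gamma$ of degree $1$, and for any such root $[e_\gamma,e_{\theta-\gamma}]=\pm e_\theta$. In type $C_n$ with $n\ge2$ we have $\theta=2\varepsilon_1$ and $[e_{\varepsilon_1-\varepsilon_2},e_{\varepsilon_1+\varepsilon_2}]=\pm2e_\theta$. Hence
\begin{equation}\label{heis}
[\g_1,\g_1]=ke,\quad\text{unless $G$ has type $A_1$, or $p=2$ and $G$ is symplectic.}
\end{equation}

\head{2.3. The reduced Killing form.}
Let $m_\alpha:=|\theta|^2/|\alpha|^2\in\{1,2,3\}$. In characteristic $0$ a suitable multiple $\kappa$ of the Killing form is given by
\[
\kappa(e_\alpha,e_{-\alpha})=m_\alpha,\qquad\kappa(h_\alpha,h_\beta)=m_\alpha\langle\alpha,\beta^\vee\rangle,
\]
weight spaces whose weights do not add up to $0$ being orthogonal (cf.\ [6]). These values are integers. So the same formulas define a $G(\bar k)$-invariant symmetric bilinear form $\kappa$ on $\bar\g$. Let $\bar\rad$ be its radical and let $\rad:=\g\cap\bar\rad$. The $f$-coordinate of $v\in\g$ is $\kappa(e,v)$. In particular, $\rad$ is a submodule and $e\notin\rad$. The formulas also show the following.

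\smallskip
\textbf{a)} Let $p=2$. In types $B_n$ and $C_n$ we have $e_\alpha\in\bar\rad$ for short $\alpha$. If $G$ is symplectic, then $h\in\rad$, because $\theta$ is twice a weight.

\textbf{b)} We have $\rad=0$ in type $A_1$ if $p=3$, and in types $A_2$ and $G_2$ if $p=2$. Indeed, the $m_\alpha$ are then prime to $p$, and the determinant of $\kappa$ on the coroot lattice is $2$, $3$ and $3$ respectively.

\section*{\S3. Submodules of the adjoint representation}

We keep the setting of 2.2. In 3.1 we show that $e$ generates $\g$. In 3.2 we deduce that every element outside $\rad$ does so too.

\begin{claim}{3.1. Lemma.}
A submodule $M$ that contains a non-zero multiple of $e$ is equal to $\g$.
\end{claim}

\pf
The element $\theta^\vee(t)$ multiplies $e$ by $t^2$, and the squares generate $k$ additively. So $ke\subset M$. We may therefore assume that $M$ is the $k$-span of the orbit $G(k)e$.

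Then $M$ contains $f=-\nu e$, and so $h$ by \eqref{sl2}. For $a\in\g_1$ we have $(g_a-1)h\equiv-a$ mod $ke$. So $M$ contains $\g_1$ and $\g_{-1}=\nu\g_1$. Applying \eqref{act} to $v\in\g_{-1}$, we get $[\g_1,\g_{-1}]\subset M$. Thus $M\otimes_k\bar k$ contains $e_\alpha$ and $h_\alpha$ for each root $\alpha$ of positive degree.

By Lang's theorem, the elements of the Weyl group that commute with $\sigma$ have representatives in $G(k)$. So it suffices to show that any root $\alpha$ is carried by such an element to a root of positive degree. Let $\lambda$ be the sum of the $\sigma$-orbit of $\alpha$. It is non-zero, as $\sigma$ preserves positivity. There is a unique shortest $w$ in the Weyl group such that $w\lambda$ is dominant, and by uniqueness $w$ commutes with $\sigma$. Every simple coroot occurs in $\theta^\vee$, so $\langle w\lambda,\theta^\vee\rangle>0$. This number is a positive multiple of the degree of $w\alpha$.
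\done

\begin{claim}{3.2. Proposition.}
Exclude the case where $G=SL_2$ and $q=2$. Then every proper submodule of $\g$ is contained in $\rad$.
\end{claim}

\pf
Let $M$ be a submodule not contained in $\rad$. By 3.1 it suffices to find a non-zero multiple of $e$ in $M$. Also by 3.1, the orbit $G(k)e$ spans $\bar\g$. As $\kappa$ is invariant, there is therefore $v\in M$ with $s:=\kappa(e,v)\neq0$. Then $M$ contains
\[
v':=(u(1)-1)v\in sh+\g_{\ge1}.
\]
If $p$ is odd, then $(u(1)-1)v'=-2se$ and we are done. If $p=2$ and $G$ is not symplectic, then \eqref{heis} provides $a,b\in\g_1$ with $[a,b]=e$. By \eqref{act} we have $(g_a-1)(g_b-1)v'=-se$, and we are done again.

Now let $p=2$ and $G_k=Sp(V)$. The excluded case is $|V|=4$, so $|V|\ge16$. For $x\in V$ let $\tau_x\in\g$ be the endomorphism $\langle\,\cdot\,,x\rangle x$ of $V$. We have $e=\tau_a$ for a highest weight vector $a\in V$, and $u(1)$ acts on $V$ as $1+e$. Let $b:=v(a)$ and $d:=\langle a,b\rangle$. The elements of $\g_{\ge-1}$ map $a$ into $a^\perp$ and $f$ does not, so $d\ne0$. Writing $d=r^2$, we get
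\[
v'=ev+ve+eve=\langle\,\cdot\,,b\rangle a+\langle\,\cdot\,,a\rangle b+d\tau_a=\tau_{ra+b/r}+\tau_{b/r}.
\]
The group $Sp(V)(k)$ is transitive on the pairs $(x,y)$ with $\langle x,y\rangle=d$. So $\tau_x\equiv\tau_y$ mod $M$ for all these pairs. Any two linearly independent vectors $x$ have a common such partner $y$. It follows that $\tau_x\equiv e$ mod $M$ for all $x\ne0$. Since $\tau_x$ is quadratic in $x$, its sum over a $3$-dimensional $\F_2$-subspace of $V$ is $0$. So $e=7e\in M$.
\done

\begin{claim}{3.3. Corollary.}
With the same exclusion, the elements $(g-1)v$ with $g\in G(k)$ and $v\in\g$ generate $\g$ additively.
\end{claim}

\pf
They generate a submodule containing $(1-\nu)e=e+f$, and $\kappa(e,e+f)=1$.
\done

\section*{\S4. The $p$-adic argument}

In 4.1 we pass from $W_2$ to $W$, and in 4.2 from $k$ to $W_2$. In 4.3 we prove 1.3. In 4.4 we show that condition d)(iii) cannot be dropped.

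\begin{claim}{4.1. Lemma.}
Let $G$ be simply connected. If a closed subgroup $K$ of $G(W)$ maps onto $G(W_2)$, then $K=G(W)$.
\end{claim}

\pf
The image $L_s$ of $K\cap\Gamma_s$ in $\Gamma_s/\Gamma_{s+1}=\g$ is a submodule, and $L_1=\g$. As $K$ is closed, it suffices to show that $L_s=\g$ implies $L_{s+1}=\g$. Fix a factor $G_i$ in \eqref{prod} and use the notation of 2.2 for it. As $e\in L_s$, we have $u(p^s)g\in K$ for some $g\in\Gamma_{s+1}$. Modulo $\Gamma_{s+2}$, the element $g$ commutes with $u(p^s)$ and satisfies $g^p=1$. So
\[
(u(p^s)g)^p\equiv u(p^{s+1})\pmod{\Gamma_{s+2}}.
\]
Thus $e\in L_{s+1}$, and $\g^i\subset L_{s+1}$ by 3.1.
\done

\medskip
We call a group $G$ as in 2.2 \emph{exceptional} if either it has type $A_1$ and $q\le4$, or $q=2$ and it is of type $A_2$, $A_3$, $B_3$, $G_2$, or split of type $D_4$. In types $A_2$ and $A_3$ both the split and the unitary forms are meant.

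\begin{claim}{4.2. Theorem.}
Let $G$ be as in 2.2 and not exceptional. Then no proper subgroup $K_2$ of $G(W_2)$ maps onto $G(k)$.
\end{claim}

\pf
Suppose that $K_2$ is such a subgroup. By 3.2 we have $K_2\cap\g\subset\rad$.

\head{Step 1: a crossed homomorphism.}
Write the image in $G(W_2)$ of $g\in G(W)$ as $Xx$, with $X\in\g$ and $x\in K_2$. The class $\xi(g)$ of $X$ in $\g/\rad$ is well defined, and we have
\[
\xi(gg')=\xi(g)+g\,\xi(g'),\qquad \xi(u(pt))=te.
\]
For $v\in\bar\g$ let $\xi_v(g):=\kappa(v,\xi(g))\in\bar k$. This is linear in $v$, it vanishes for $v\in\bar\rad$, and
\begin{equation}\label{coc}
\xi_v(gg')=\xi_v(g)+\xi_{g^{-1}v}(g').
\end{equation}
We will use two consequences of \eqref{coc}.

\smallskip
\textbf{(A)} \emph{The map $\xi_v$ is a homomorphism on the stabilizer of $v$ in $G(W)$. So it vanishes on the commutator of two elements that fix $v$.}

\textbf{(B)} \emph{If $g\in G(W)$ commutes with $u(t)$ and $u(t)$ fixes $v$, then $\xi_{(g-1)v}(u(t))=0$.}

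\smallskip\noindent
The first is clear. For the second, note that $u(t)$ also fixes $gv$, and apply $\xi_{gv}$ to $u(t)g=gu(t)$. The result is $\xi_{gv}(u(t))+\xi_{gv}(g)=\xi_{gv}(g)+\xi_v(u(t))$.

For $t\in W$ put
\[
y(t):=\xi_e(u(t)),\qquad z(t):=\xi_h(u(t)).
\]
By (A) the function $y$ is additive, and $y(pt)=\kappa(e,te)=0$. So we may view $y$ as an additive function on $k$. If $p=2$, then $u(t)$ fixes $h$, and the same applies to $z$.

\head{Step 2: $y=0$ unless $G$ has type $A_1$.}
Suppose that $[\g_1,\g_1]=ke$. By \eqref{comm}, each element of $k$ has a lift $t$ such that $u(t)$ is a commutator in $N(W)$. As $N$ fixes $e$, (A) gives $y=0$.

By \eqref{heis} there remains type $C_n$ with $n\ge2$ and $p=2$. Here (B) applies to $g=x_{\varepsilon_1+\varepsilon_2}(1)$ and $v=e_{-2\varepsilon_2}$, because $g\in N(W)$ and $2\varepsilon_1-2\varepsilon_2$ is not a root. We have $(g-1)v=e_{\varepsilon_1-\varepsilon_2}+e_{2\varepsilon_1}$. The first term lies in $\bar\rad$ by 2.3 a), and the second is a non-zero multiple of $e$. So $y=0$.

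\head{Step 3: $p$-th powers.}
We apply $\xi_f$ to $u(pt)=u(t)^p$. By \eqref{coc} and \eqref{sl2} we get, in $\bar k$,
\[
t=\sum_{i=0}^{p-1}\xi_{u(-it)f}(u(t))=-\Bigl(\sum_{i=0}^{p-1}i\Bigr)t\,z(t)-\Bigl(\sum_{i=0}^{p-1}i^2\Bigr)t^2y(t).
\]
If $p\ge5$, both sums in parentheses are divisible by $p$, and $t=1$ gives a contradiction. Otherwise, for all $t\in k^*$,
\begin{equation}\label{key}
t\,y(t)=1\quad\text{if }p=3,\qquad\qquad z(t)+t\,y(t)=1\quad\text{if }p=2.
\end{equation}

Suppose that $p=3$, or that $p=2$ and $G$ is symplectic. In the latter case $z=0$ by 2.3 a). So in both cases $y(t)=1/t$ on $k^*$, and $G$ has type $A_1$ by Step 2. For $t\ne0,-1$ the equality $y(1+t)=y(1)+y(t)$ becomes $t^2+t+1=0$. So $q\le4$ and $G$ is exceptional, a contradiction.

Thus $p=2$ and $G$ is not symplectic. By Step 2 and \eqref{key}, the additive function $z$ is equal to $1$ on $k^*$. This forces $q=2$, and $z(1)=1$.

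\head{Step 4: $q=2$.}
Let $L$ be the derived group of the centralizer of $\theta^\vee$ in $G$. Being the derived group of a Levi subgroup, it is simply connected. Its Dynkin diagram consists of the simple roots of degree $0$. It centralizes $u(\mathbb G_a)$, since $\theta$ is the only root of degree $2$.

The following table lists all the groups that are left. For each of them it gives a long root $\gamma$ of degree $1$, a factor $H$ of the decomposition \eqref{prod} of $L$, and a root $\alpha$ of $H$. The numbering is that of [1].
\[
\begin{array}{l|c|l|l}
G&\gamma&\alpha&H\\\hline
A_n\ (n\ge4)&\alpha_1&\alpha_2+\dots+\alpha_{n-1}&A_{n-2}\\
B_n\ (n\ge4),\ D_n\ (n\ge5)&\alpha_2&\alpha_3&B_{n-2},\ D_{n-2}\\
\text{non-split }D_4&\alpha_2&\text{a simple root moved by }\sigma&\Res_{W(k')/W}SL_2,\ |k'|\in\{4,8\}\\
E_6&\alpha_2&\alpha_4&A_5\\
E_7&\alpha_1&\alpha_3&D_6\\
E_8&\alpha_8&\alpha_7&E_7\\
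F_4&\alpha_1&\alpha_2&C_3
\end{array}
\]
In type $A_n$ we have $\sigma\gamma\in\{\alpha_1,\alpha_n\}$. In the other types $\gamma$ is the only simple root of non-zero degree, so it is fixed by $\sigma$, and $\alpha$ is joined to it by a simple edge. In all cases, therefore,
\begin{equation}\label{pair}
\langle\sigma^i\gamma,\alpha^\vee\rangle=-1\quad\text{for all }i.
\end{equation}

The group $H$ is never $SL_2$ over $\Z_2$. So by 3.3 the elements $(g-1)v$ with $g\in H(W)$ and $v\in\Lie(H_k)$ generate $\Lie(H_k)$. By (B) and linearity, $\xi_v(u(t))=0$ for all $v\in\Lie(H_k)\otimes_k\bar k$, and in particular for $v=h_\alpha$. Hence
\begin{equation}\label{last}
\xi_{h+h_\alpha}(u(t))=z(t)=1\quad\text{for every unit }t\in W.
\end{equation}

Let $\Psi$ be the set of all roots $\sigma^i\gamma$ and $\theta-\sigma^i\gamma$. It is stable under $\sigma$, so the span of the $e_\beta$ with $\beta\in\Psi$ is defined over $k$. The bracket is non-zero on this span, as $[e_\gamma,e_{\theta-\gamma}]=\pm e_\theta$. So the span contains elements $a,b\in\g_1$ with $[a,b]=e$. Modulo $2$, both $g_a$ and $g_b$ are products of elements of the root groups $x_\beta$ with $\beta\in\Psi\cup\{\theta\}$. For these roots, \eqref{pair} shows that $\langle\beta,\theta^\vee+\alpha^\vee\rangle$ is $0$ or $2$. Therefore
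\[
x_\beta(s)(h+h_\alpha)=h+h_\alpha-s\langle\beta,\theta^\vee+\alpha^\vee\rangle e_\beta=h+h_\alpha.
\]
So $g_a$ and $g_b$ fix $h+h_\alpha$. By \eqref{comm} their commutator is $u(t)$ with $t$ a unit. Now (A) contradicts \eqref{last}.
\done

\head{4.3. Proof of 1.3.}
As $p\nmid c(G)$, the isogeny $G^{\scn}\to G$ is \'etale. So it identifies the Lie algebras of the two groups and their congruence subgroups $\Gamma_s$. Let $K'$ be the inverse image of $K$ in $G^{\scn}(W)$. From $G(W)=K\Gamma_1$ we get $G^{\scn}(W)=K'\Gamma_1$, and we have $K'\cap\Gamma_1=K\cap\Gamma_1$. So the hypotheses pass to $K'$, and $K'=G^{\scn}(W)$ implies $K=G(W)$. We may thus assume that $G$ is simply connected.

By 4.1 it suffices to show that $M:=K_2\cap\g$ is equal to $\g$. In case e) this is given. In the other cases, fix a factor $G_i$ in \eqref{prod}, and let $M_i$ be the projection of $M$ to $\g^i$. By d)(i), $G_i$ is not $SL_2$ over $\Z_2$. We claim that $M_i=\g^i$.

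Suppose that $G_i$ is not exceptional. Take the elements of $K_2$ whose reduction lies in the direct factor $G_i(k_i)$ of $G(k)$, and project them to $G_i(W(k_i)/p^2)$. The resulting subgroup maps onto $G_i(k_i)$ and meets $\g^i$ in $M_i$. So the claim follows from 4.2.

Suppose that $G_i$ is exceptional. This cannot happen in cases a) and c). In case b), $G_i$ is $SL_2$ over $\Z_3$. In case d), $k_i=\F_2$ and $G_i$ is of one of the types in (ii) or (iii). We apply the hypothesis to the image $H$ of $(G_i)_k$. Together with 2.3 b), it gives $M_i\not\subset\rad_H$. So the claim follows from 3.2.

For $g\in G_i(k_i)$ we now have $(g-1)\g^i=(g-1)M\subset M$. By 3.3 we get $\g^i\subset M$. This holds for all $i$, so $M=\g$.
\done

\begin{claim}{4.4. Proposition.}
Let $G$ be one of the split groups $SL_4$, $\Spin_7$, $\Spin_8$ over $\Z_2$. Then a proper closed subgroup of $G(\Z_2)$ maps onto $G(\F_2)$.
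\end{claim}

\pf
Let $\Lambda$ be the root lattice of type $E_7$ or $E_8$, with the quadratic form $Q(x)=(x,x)/2$. Its determinant is $2$ or $1$ respectively, and in the second case $Q$ is hyperbolic mod $2$. So $G:=\Spin(\Lambda\otimes\Z_2)$ is the split group $\Spin_7$ or $\Spin_8$ (see [2, Appendix C]). Let $\mathcal W$ be the Weyl group of $\Lambda$ and $\mathcal W^+$ its subgroup of determinant $1$. In the Clifford algebra, the products of an even number of roots form a subgroup $K$ of $G(\Z_2)$. It maps onto $\mathcal W^+$ with kernel contained in $\{\pm1\}$. So $K$ is finite, and hence closed and proper.

We use the classical fact that $\mathcal W$ maps onto the orthogonal group $O$ of $(\Lambda/2\Lambda,Q)$; see [1, Ch.~VI, \S4, Exercises 1 and 3]. For $E_7$ we have $\mathcal W=\{\pm1\}\times\mathcal W^+$, so $\mathcal W^+$ maps onto $O$. For $E_8$ reflections have non-zero Dickson invariant, so $\mathcal W^+$ maps onto the kernel of this invariant. In both cases the image of $K$ in $O$ contains that of $G(\F_2)$. The map $G(\F_2)\to O$ is injective, as $\mu_2(\F_2)=1$. So $K$ maps onto $G(\F_2)$.

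Finally, take $G=\Spin_7$ and this $K$. By 4.1 and 3.2 we have $K_2\cap\g\subset\rad$. So the subgroup $\rad K_2$ of $G(\Z/4\Z)$ meets $\g$ in $\rad$. Let $G_0=\Spin_6\cong SL_4$ be the subgroup of $G$ generated by $T$ and the long root groups. By 2.3 a) we have $\g=\Lie((G_0)_{\F_2})+\rad$, and so
\[
G(\Z/4\Z)=\Lie((G_0)_{\F_2})\cdot\rad K_2.
\]
Therefore the inverse image of $\rad K_2$ in $G_0(\Z_2)$ maps onto $G_0(\F_2)$. It is closed, and it does not contain $u(2)$ because $e\notin\rad$.
\done

\head{4.4.1. Remark.}
These three groups satisfy d)(i) and d)(ii), so they contradict [12, 1.3 d)]. The discrepancy comes from two computations. Types $A_3$ and $D_4$ rest on [12, 4.4.6]. There the lifts of $I_4+E_{13}$ and $I_4+E_{24}$ are taken to commute, but the argument offered for commutation needs an index that occurs in neither matrix. Type $B_3$ rests on [12, 4.4.5], according to which $PGSp_4(\Z/4\Z)\to PGSp_4(\F_2)\cong S_6$ has no section. However, over $\Z_2$ the group $PGSp_4$ is the special orthogonal group of the root lattice $A_5$, and $w\mapsto\det(w)w$ on the Weyl group $S_6$ gives a section.

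\section*{References}
\begin{enumerate}
\renewcommand{\labelenumi}{[\arabic{enumi}]}
\setlength{\itemsep}{0pt}
\item N. Bourbaki, \textsl{Groupes et alg\`ebres de Lie}, Chapitres 4--6, Hermann, 1968.
\item B. Conrad, \textsl{Reductive group schemes}, in: Autour des sch\'emas en groupes I, Panor. Synth\`eses \textbf{42/43}, Soc. Math. France, 2014.
\item M. Demazure, A. Grothendieck et al., \textsl{Sch\'emas en groupes}, Vol. III, Lecture Notes in Math. \textbf{153}, Springer, 1970.
\item A. Detinko, D. L. Flannery and A. Hulpke, \textsl{Zariski density and computing in arithmetic groups}, Math. Comp. \textbf{87} (2018); arXiv:1611.05921.
\item B. H. Gross, \textsl{Groups over $\Z$}, Invent. Math. \textbf{124}, 263--279 (1996).
\item B. H. Gross and G. Nebe, \textsl{Globally maximal arithmetic groups}, J. Algebra \textbf{272}, 625--642 (2004).
\item G. Hiss, \textsl{Die adjungierten Darstellungen der Chevalley-Gruppen}, Arch. Math. \textbf{42}, 408--416 (1984).
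\item A. Landesman, A. A. Swaminathan, J. Tao and Y. Xu, \textsl{Lifting subgroups of symplectic groups over $\Z/\ell\Z$}, Res. Number Theory \textbf{3} (2017); arXiv:1607.04698.
\item C.-H. Sah, \textsl{Cohomology of split group extensions, II}, J. Algebra \textbf{45}, 17--68 (1977).
\item J.-P. Serre, \textsl{Abelian $l$-adic representations and elliptic curves}, Addison--Wesley, 1989.
\item R. Steinberg, \textsl{Lectures on Chevalley groups}, Yale University, 1968.
\item A. Vasiu, \textsl{Surjectivity criteria for $p$-adic representations, Part I}, Manuscripta Math. \textbf{112}, 325--355 (2003).
\item T. Weigel, \textsl{On the profinite completion of arithmetic groups of split type}, in: Lois d'alg\`ebres et vari\'et\'es alg\'ebriques (Colmar, 1991), Travaux en Cours \textbf{50}, Hermann, 1996.
\end{enumerate}

\end{document}
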